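\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\widehat U}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\inv}{^{-1}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak}
\newcommand{\stm}[2]{\smallskip{\sc #1.} {\it #2}\par}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\qed}{$\quad\square$\par}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setlength{\parskip}{3pt plus 2pt}

\centerline{\Large\bf ANALYTIC CONJUGACY CLASSES}
\vskip 1mm
\centerline{\Large\bf IN KAC--MOODY GROUPS}

\sect{1. Introduction}

Let $A$ be a symmetrizable generalized Cartan matrix indexed by a finite set $I$. Let $\g$ and $G$ be the corresponding complex Kac--Moody algebra and minimal Kac--Moody group, $T$ the maximal torus, and $W$ the Weyl group. We assume that the simple roots $\alpha_i$ are linearly independent and that the fundamental weights $\Lambda_i$ are characters of $T$. For a dominant character $\Lambda$, write $H(\Lambda)$ for the Hilbert completion of the integrable module $L(\Lambda)$.

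A {\it tensor operator} is a family $m=(m_\Lambda)$ of bounded operators on the spaces $H(\Lambda)$ such that $(m_\Lambda\otimes m_{\Lambda'})\iota=\iota\, m_{\Lambda''}$ for every $\g$-map $\iota:L(\Lambda'')\to L(\Lambda)\otimes L(\Lambda')$. Let $\cS$ be the semigroup of tensor operators whose components are compact, injective and have dense range. In finite type $\cS=G$. In affine type $\cS$ contains the product of any holomorphic loop with a loop rotation by $q$, $|q|<1$. In every type it contains the elements of $G$ which act by trace class operators. Elements of $\cS$ usually have no bounded inverse, so we call $m,m'\in\cS$ {\it conjugate} if there are $a,b\in\cS$ and $N\ge1$ with
$$am=m'a,\qquad bm'=mb,\qquad ba=m^N,\qquad ab=m'^N.\eqno(1.1)$$
This is Williams' shift equivalence. It identifies $ab$ with $ba$, and $m$ with $\kappa m\kappa\inv$ for a unitary tensor operator $\kappa$. Our problem is to classify the conjugacy classes in $\cS$.

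Extending a term of Baranovsky and Ginzburg [BG], we call an element of $G$ {\it aligned} if it normalizes a finite-dimensional Levi subgroup $L_0\supset T$. Up to conjugation by $L_0$, it is a commuting product $nu$, where $n$ normalizes $T$ and $u\in L_0$ is unipotent.

\stm{Theorem 1.2}{Every element of $\cS$ is conjugate to an aligned element of $G\cap\cS$. Two aligned elements of $G\cap\cS$ are conjugate in $\cS$ if and only if they are conjugate in $G$.}

The two extreme cases can be made explicit. Call $m$ {\it semistable} if its spectral radius is non-zero on every $H(\Lambda_i)$, and {\it quasi-nilpotent} if it is zero on every $H(\Lambda_i)$. Let $X^\circ$ be the interior of the Tits cone $X$. An element of $W$ is {\it essential} if it lies in no proper parabolic subgroup.

\stm{Corollary 1.3}{(i) The semistable classes in $\cS$ correspond bijectively to the $G$-conjugacy classes of elements $su$, where $s\in T$, $\log|s|\in X^\circ$, and $u$ is a unipotent element of the finite-dimensional centralizer of $s$.

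(ii) If $A$ is indecomposable and indefinite, the quasi-nilpotent classes correspond bijectively to the $G$-conjugacy classes of aligned elements $nu$ such that the image of $n$ in $W$ is essential.}

For example, in hyperbolic type of rank two, with $\dim T=2$, there is exactly one class which is not semistable for each positive power of the Coxeter element. These classes take the place of the unstable bundles $\mathcal L\oplus\mathcal L\inv$ on an elliptic curve.

In affine type the classification is classical. By an observation of Looijenga (see [EFK]), twisted conjugacy classes of holomorphic loops are principal bundles on $\E=\C^*/q^\Z$. Normal forms then come from Atiyah's theorem [A]. They were found in [BG] for semistable bundles, and the unstable bundles are described in [HS].

The corresponding question for indefinite groups goes back to Slodowy, who wanted to realize Looijenga's invariant theory [L] by characters of a group. He constructed a set-theoretic adjoint quotient for Kac--Moody groups [S]. Br\"uchert [Br] studied the trace class elements in affine type. In indefinite type, Mokler [M1] analysed the characters on the Steinberg cross-section near a Coxeter element. Conjugacy is by now well understood in the Weyl group [Kr], [Ma], as is the cocenter of the Hecke algebra [HSc]. We know of no earlier classification of analytic conjugacy classes for any indefinite matrix. Theorem 1.2 gives one for all symmetrizable matrices, including $E_{10}$, $E_{11}$ and $T_{p,q,r}$. We classify the classes only, and do not construct a moduli stack for them.

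The difficulty is that in indefinite type there is no curve, and hence no Harder--Narasimhan filtration. An element with a non-zero eigenvalue can be moved into a Levi subgroup (\S3). Affine factors are handled by the theory of bundles (\S4), which we use and do not reprove. For a quasi-nilpotent element of indefinite type we iterate the Aluthge transform. It produces a closed gallery in the Tits cone, which we shorten as far as possible and then straighten along the axis of its monodromy (\S\S5--6). The straightening is inspired by the gradient flow of He and Nie [HN], and the shortening by the folding of galleries in buildings. Uniqueness is proved in \S7.

\sect{2. Tensor forms and the Cartan decomposition}

We refer to [K] for standard facts. Let $\h\supset X$ be the real Cartan subalgebra, $\mu\mapsto\mu^\sharp$ the isomorphism $\h^*\to\h$ given by the invariant form, and $\rho=\sum\Lambda_i$. Fix unit highest weight vectors $v_\Lambda$ and unitary lifts $\dot w\in G$ of the elements $w\in W$. The {\it degree} of a weight $\Lambda-\beta$ of $L(\Lambda)$ is $\hgt\beta$. Write $d$ for the degree operator and $p_j$ for the projection to degree $j$.

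Let $J\subset I$ be of finite type, and let $\beta=\sum k_i\alpha_i$ be a positive root, or be such that $\Lambda-\beta$ is a weight of a fixed $L(\Lambda)$. Invariance under $W_J$ gives
$$\hgt\beta\le C\bigl(1+\textstyle\sum_{i\notin J}k_i\bigr).\eqno(2.1)$$
Hence, for $\eta\in X^\circ$, the function ${\rm const}-\mu(\eta)$ on the weights of $L(\Lambda)$ is comparable to $1+\deg\mu$, and $\beta(\eta)\to+\infty$ as $\beta$ runs through the positive roots. We have $e^\eta\in\cS$ exactly when $\eta\in X^\circ$.

For each connected $\Theta\subset I$ not of finite type, fix a combination $\delta_\Theta$ of the $\alpha_i$, $i\in\Theta$, with positive integer coefficients and with $-\delta_\Theta$ dominant [K, Theorem 4.3]. It is positive on $X^\circ$. If $A$ is indecomposable and indefinite, we take $-\delta_I$ strictly dominant.

For a vector $\xi$ of weight $\mu$, the Casimir identity reads $2\sum\|e\xi\|^2=(|\Lambda+\rho|^2-|\mu+\rho|^2)\|\xi\|^2$, where $e$ runs through an orthonormal basis of positive root vectors. This and its adjoint give the estimate, cf.\ [KP2],
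$$\|Yp_j\|\le C\,(1+j+|\hgt\beta|)\,\|Y\|,\qquad Y\in\g_\beta.\eqno(2.2)$$

A {\it tensor form} is a family of linear maps $a_\Lambda$ from $L(\Lambda)$ to the product of its weight spaces, with $a_0=1$, which satisfies the same relations as a tensor operator. It is {\it nondegenerate} if all $a_\Lambda\ne0$. A {\it flag} is a family of non-zero vectors $x_\Lambda$ in these products with $x_\Lambda\otimes x_{\Lambda'}=x_{\Lambda+\Lambda'}$. Let $\U^\pm$ be the completed unipotent groups. Tensor forms are the points of the algebra of matrix coefficients of $G$, which is a domain. The description of its big cell ([KP1], see also [M2]) gives two facts.

(a) A tensor form with $\langle av_\rho,v_\rho\rangle\ne0$ has a unique Gauss decomposition $a=l\tau r$ with $l\in\U^-$, $\tau\in T$, $r\in\U^+$. The factors depend continuously on the matrix entries of $a$.

(b) A flag with $\langle x_\rho,v_\rho\rangle\ne0$ has the form $(l\tau v_\Lambda)$.

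A {\it vertex} of a flag is a weight $\nu$ which is the maximum of the support of $x_\rho$ for a lexicographic order given by linear forms. The corresponding component $\xi$ satisfies $\xi\otimes\xi\in L(2\rho)$. So $|\nu|=|\rho|$ by the Casimir identity, and $\nu=w\rho$ for some $w\in W$.

A nondegenerate form $a$ has a $G\times G$-translate to which (a) applies. So $a$ is injective and $(av_\Lambda)$ is a flag. Take a vertex $w\rho$ of least degree and apply (a) to $\dot w\inv a$. We get
$$a=l\,u\,\dot w\,\tau\,r,\qquad l\in\U^-\cap\dot w\U^-\dot w\inv,\quad u\in U_w:=\U^+\cap\dot w\U^-\dot w\inv,\eqno(2.3)$$
and minimality of the degree forces $u=1$. We call $w$ the {\it position} of $a$. Forms entrywise close to $a$ have a decomposition (2.3) with the same $w$ and with $u$ close to $1$. If $u\in U_w$ and $u\ne1$, then the position of $u\dot w$ is strictly below $w$ in the Bruhat order.

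Let $V$ be the sum of finitely many $L(\Lambda)$ whose highest weights include $\rho$ and the $\Lambda_i$, and generate the monoid of dominant characters. Let $H$ be its completion, and $E_s=e^{-sd}H$. Every $L(\Lambda)$ is a summand of a tensor power of $V$, so boundedness, compactness and injectivity can be tested on $H$.

A family of forms is {\it moderate} if $\|p_iap_j\|\le C^{1+i+j}$ on $V$ with a common $C$. A product $g$ of boundedly many elements from bounded subsets of $T$ and of the simple root subgroups is moderate, and $p_igp_j=0$ unless $1+i$ and $1+j$ are comparable. Moderate families are therefore stable under multiplication by such $g$. They are also stable under multiplication by moderate elements of $\U^-$ on the left and of $\U^+$ on the right. A moderate element of $\U^+$ maps $E_s$ to $E_{s-S}$ for all $s\ge S$, with $S$ depending only on $C$.

Let $\U_j^\pm$ be the completed unipotent radicals of the two parabolic subgroups of type $I\setminus\{j\}$.

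\stm{Lemma 2.4}{Let $\Lambda=\rho$ and $l\in\U^-$, or $\Lambda=\Lambda_j$ and $l\in\U_j^-$. Write $\Ad(l)\Lambda^\sharp-\Lambda^\sharp=\sum\xi_\beta$ with $\xi_\beta\in\g_{-\beta}$.

(i) $\xi_\beta$ is a linear function of the component of weight $\Lambda-\beta$ of $lv_\Lambda$, of norm at most $(\beta|\Lambda)^{1/2}$.

(ii) $l$ and $l\inv$ are sums of multiples of products of the $\xi_\beta$, and $l\mapsto(\xi_\beta)$ is a homeomorphism onto the Lie algebra of the group.

(iii) If $\|\xi_\beta\|\le C^{\hgt\beta}$ for all $\beta$, or if $\|p_ilv_\Lambda\|\le C^i$ for all $i$, then $l^{\pm1}$ are moderate with a constant depending only on $C$.}

\pf For $Y\in\g_\beta$ we have $(Y|\xi_\beta)=\langle l\inv Ylv_\Lambda,v_\Lambda\rangle=\langle lv_\Lambda,Y^*v_\Lambda\rangle$ and $\|Y^*v_\Lambda\|^2=(\beta|\Lambda)\|Y\|^2$. This is (i). Solving $[l,\Lambda^\sharp]=(\sum\xi_\beta)l$ by induction on the height gives
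$$l=\sum\frac{\xi_{\beta_s}\cdots\xi_{\beta_1}}{\prod_{i=1}^s(\beta_1+\dots+\beta_i|\Lambda)}.$$
The same formula, with the factors reversed and the sign $(-1)^s$, gives $l\inv$. The passage from $\log l$ to $(\xi_\beta)$ is triangular with non-zero diagonal, so (ii) follows. The denominators are at least $c^ss!$, and there are at most $(2|I|)^n$ terms of total height $n$. By (2.2), $\|p_{i+n}l^{\pm1}p_i\|\le C_1^n\sum_s(C_1(1+i+n))^s/s!$. This is (iii).\qed

The next result was proved for holomorphic loop groups in [BK], by means of bundles on elliptic curves.

\stm{Proposition 2.5}{Every $m\in\cS$ can be written as $\kappa_1e^\eta\kappa_2$, where the $\kappa_i$ are unitary tensor operators and $\eta\in X^\circ$ is dominant. In particular $\|m_\Lambda\|=e^{\Lambda(\eta)}$.}

\pf Tensor products of the $L(\Lambda)$ are orthogonal sums of irreducible modules. So adjoints and polar factors of tensor operators are tensor operators, and we may assume $m$ positive.

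For $g\in G$, take the component of $gv_\Lambda$ belonging to the largest eigenvalue of $m$ which occurs in it. These components form a flag. Given finitely many $\Lambda$, we can choose $g$ so that these eigenvalues are the norms $\|m_\Lambda\|$. It follows that $\|m_\Lambda\|=e^{\Lambda(\eta)}$ for some $\eta\in\h$, and that there is a flag $x$ with $mx_\Lambda=e^{\Lambda(\eta)}x_\Lambda$. After conjugating by some $\dot w$, we may assume $x_\Lambda=lv_\Lambda$ with $l\in\U^-$.

We claim that $lL(\Lambda)\subset H(\Lambda)$. Suppose that $lgv_\Lambda\in H(\Lambda)$ for all $\Lambda$, and put $v=v_{\Lambda_i}$. The vector $v\wedge f_iv$ is a highest weight vector, so $lgv\wedge lgf_iv$ has finite norm, and hence so does $lgf_iv$. Thus the supposition passes from $g$ to $gg'$ for any $g'$ in the $i$-th minimal parabolic subgroup. So it holds for all $g$, and the claim follows.

By (a), the positive Hermitian tensor form $l^*l$ equals $b^*b$ with $b\in T\U^+$. Then $\kappa=lb\inv$ is a tensor isometry. The forms $\kappa^*m\kappa$ and $\kappa^*m^2\kappa$ are Hermitian and have the $v_\Lambda$ as eigenvectors. By (a) they equal $e^\eta$ and $e^{2\eta}$, whence $m\kappa=\kappa e^\eta$. So $\eta$ is dominant and lies in $X^\circ$.

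It remains to show that $\kappa$ is onto, which is clear in finite type. Otherwise let $\gamma$ be the largest of those numbers $e^{-\alpha_i(\eta)}$ which are less than $1$. Let $F_\Lambda$ be the orthogonal complement of $\kappa H(\Lambda)$, and put $\theta=\sup_\Lambda e^{-\Lambda(\eta)}\|m|_{F_\Lambda}\|\le1$. Let $\xi\in F_\Lambda$ be an eigenvector with eigenvalue $c$, and let $b_1,\dots,b_n$ be a basis of the top eigenspace of $e^\eta$ in $L(\Lambda)$. The eigenvector $\kappa b_1\wedge\dots\wedge\kappa b_n\wedge\xi$ lies in the sum of the $F_{\Lambda'}$, where $L(\Lambda')$ runs through the summands of $\bigwedge^{n+1}L(\Lambda)$. These satisfy $e^{\Lambda'(\eta)}\le\gamma e^{(n+1)\Lambda(\eta)}$. Therefore $c\le\theta\gamma e^{\Lambda(\eta)}$, so $\theta\le\gamma\theta$ and $\theta=0$. As $m$ is injective, $F_\Lambda=0$.\qed

Let $m$ be aligned, with Levi subgroup $L_0$. Then $m\in\dot wL_0$ for some $w$ normalizing $L_0$. To get the form $nu$ of \S1, take the Jordan decomposition of the automorphism of $[L_0,L_0]$ induced by $m$, and recall that a semisimple automorphism preserves a maximal torus. A {\it block} of $L(\Lambda)$ is the sum of the weight spaces in a coset of the root lattice of $L_0$. Blocks are finite-dimensional and $m$ permutes them. By (2.1), the numbers $1+\deg\mu$ within a block $B$ are comparable. Write $|B|$ for the least of them. The Cartan decomposition of $L_0$ shows that if $m\in\cS$, then $\|m|_B\|\le Ce^{-\varepsilon|B|}$.

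\stm{Lemma 2.6}{If $m$ and $m'=gmg\inv$, $g\in G$, are aligned and lie in $\cS$, then they are conjugate in $\cS$.}

\pf Let $B,B'$ be blocks for $m,m'$ between which $g$ has a non-zero entry. Then the same holds for $B_i=m^iB$ and $B_i'=m'^iB'$, so $|B_i|$ and $|B'_i|$ are comparable. Choose $i<N$ with $|B_i|$ least, and write $gm^N=m'^{N-i}gm^i$. The entry of $gm^N$ from $B$ to $B'_N$ has norm at most $C^{N+|B_i|}\exp(-\varepsilon\sum_{0\le j<N}|B_j|)$. For a fixed large $N$ this is $O(e^{-\varepsilon|B|/2})$. The number of blocks grows polynomially, so $gm^N$ is compact. The same holds for $g\inv m'^N$, and these two elements satisfy (1.1).\qed

We prove the rest of theorem 1.2 by induction on $|I|$, in the following form.

(E) {\it Every $m\in\cS$ is conjugate to an aligned $m^0\in\cS$ with $\|m^0_\Lambda\|\le\|m_\Lambda\|$ for all $\Lambda$.}

(U) {\it Aligned elements which are conjugate in $\cS$ are conjugate in $G$.}

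\sect{3. Going to a Levi subgroup}

In this section $A$ is indecomposable and not of finite type. For $j\in I$, let $M\supset T$ be the Levi subgroup of type $I\setminus\{j\}$, with modules $L_M(\mu)$ and semigroup $\cS(M)$. Decomposing each $L(\Lambda)$ under $M$ turns a tensor form for $M$ into one for $G$. Each $L_M(\mu)$ is, up to a character, the $M$-submodule generated by some $v_\Lambda$.

Put $v=v_{\Lambda_j}$. If $v$ is an eigenvector of a nondegenerate form $a$, then (2.3) gives
$$a=a_Mr,\qquad a_M\mbox{ a form for }M,\quad r\in\U_j^+.\eqno(3.1)$$
So $a$ is triangular for the grading by the coefficient of $\alpha_j$, and $a_M$ is its diagonal part. By lemma 2.4, $r$ is determined by the line through $a^*v$. If $a$ is bounded or compact, so is $a_M$, and the map $a\mapsto a_M$ is multiplicative and does not increase norms. Note also that a limit of vectors $av$ with $a$ nondegenerate, if it is not orthogonal to $v$, is proportional to $lv$ for some $l\in\U_j^-$. This follows from (2.3) and lemma 2.4.

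\stm{Proposition 3.2}{Let $m\in\cS$ be not quasi-nilpotent. There is an index $j$, depending only on the class of $m$, with the following properties.

(i) On $H(\Lambda_j)$ the operator $m$ has a unique eigenvalue of maximal modulus, and it is simple.

(ii) $m$ is conjugate in $\cS$ to an element $m_M\in\cS(M)$ with $\|(m_M)_\Lambda\|\le\|m_\Lambda\|$, whose spectral radius on $L_M(-\alpha_j)$ is less than $1$.}

\pf Write $m^N=\kappa_1e^{\eta_N}\kappa_2$. Then $\Lambda_i(\eta_N)/N\to\log r_i$, where $r_i$ is the spectral radius on $H(\Lambda_i)$. If some $r_i$ vanishes, choose $j$ with $r_j\ne0$ adjacent to such an $i$. Then $\alpha_j(\eta_N)/N\to+\infty$. Otherwise $\eta_N/N$ converges. Comparing norms on $H(-\delta_\Theta)$ gives $\delta_\Theta(\eta_N)\ge N\delta_\Theta(\eta_1)$, so we can choose $j$ with $\lim\alpha_j(\eta_N)/N>0$. The ratio of the two largest singular values of $m^N$ on $H(\Lambda_j)$ is $e^{-\alpha_j(\eta_N)}$. So the spectral radius of $\bigwedge^2m$ is less than $r_j^2$, which is (i).

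Let $x$ and $y$ be the corresponding unit eigenvectors of $m$ and $m^*$. Then $\langle x,y\rangle\ne0$, and up to phases $\kappa_1v\to x$ and $\kappa_2^*v\to y$. Pass to a subsequence along which $\alpha_i(\eta_N)$ is bounded for $i\in J$ and tends to infinity for $i\notin J$. Then $j\notin J$, and $J$ is of finite type because all $\delta_\Theta(\eta_N)\to\infty$. Fix a large $s$. By (2.1), for large $N$ the element $t=e^{\eta_N}$ maps $H$ to $E_s$, and $\beta(\eta_N)\ge s\hgt\beta$ for all roots $\beta$ of $\U_j^+$.

Conjugate by $\kappa_1$, so that $m^N=t\kappa'$ with $\kappa'$ unitary. The number $|\langle\kappa'x,v\rangle|$ is bounded below. So $\kappa'x$ is proportional to $l'v$, where $l'^{\pm1}\in\U_j^-$ are moderate uniformly in $N$. Hence $x$ is proportional to $lv$ with $l=tl't\inv$, and $l^{\pm1}$ map $E_{s'}$ to $E_{s'-S}$ for $S\le s'\le s$. Here and below $S$ is independent of $s$ and $N$.

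Form the isometry $\kappa=lb\inv$ as in the proof of proposition 2.5. It is unitary, because $l(E_S)\supset V$. The element $b=\kappa^*l$ is moderate, so $\kappa^*=bl\inv$ maps $E_s$ to $E_{s-S}$. After conjugating by $\kappa$ and renaming $s$, we may therefore assume that $x=v$ and $m^NH\subset E_s$, with $s$ as large as we please.

Let $m_M$ be the diagonal part of $m$. It is injective, since on each $L_M(\mu)$ it is a restriction of $m$, and $m_M^NH\subset E_s$. Choose $r\in\U_j^+$ with $r^*v$ proportional to $y$. The elements $r^{\pm1}$ are moderate, with a constant depending only on $|\langle x,y\rangle|$. So for large $s$
$$a=r\,m^N,\qquad b=r\inv m_M^N$$
are compact injective tensor operators, and $a$ has dense range. Now apply the uniqueness in (3.1). The operators $am$ and $m_Ma$ have the same diagonal part, and their adjoints send $v$ to multiples of $y$. So $am=m_Ma$. The operator $ab$ has diagonal part $m_M^{2N}$ and its adjoint preserves $\C v$. So $ab=m_M^{2N}$. Since $a$ is injective, $ba=m^{2N}$ and $bm_M=mb$. These identities also show that $b$ and $m_M$ have dense range. Finally, $L_M(\Lambda_j-\alpha_j)$ is a subquotient of $L(\Lambda_j)/\C v$, so (i) gives the last assertion.\qed

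\stm{Proposition 3.3}{If (E) and (U) hold for all proper Levi subgroups, then they hold for the elements of $\cS$ which are not quasi-nilpotent.}

\pf (E). Apply (E) for $M$ to $m_M$, obtaining $m^0$ and $a,b\in\cS(M)$. The inequality on norms shows that $m^0$ is compact on each $H(\Lambda)$. Multiply $a$ and $b$ by a high power of $m_M$, so that their norms on $L_M(-\alpha_j)$ become less than $1$. The elements $\eta$ in their Cartan decompositions then satisfy $\alpha_j(\eta)>0$. Hence $a,b\in\cS$.

(U). Let $m$ be aligned, $m=g(nu)g\inv$ with $g\in L_0$. On an infinite orbit of blocks $m$ is a compact weighted shift, with no non-zero eigenvalue. So $x,y\in L(\Lambda_j)$, and $g\inv x$ is the eigenvector of $n$ for a simple eigenvalue which is alone on its circle. As $n$ permutes the weight spaces, $g\inv x$ is a weight vector. Its weight is extremal, because $x\otimes x\in L(2\Lambda_j)$. The vector $g^*y$ has the same weight. After conjugating by some $\dot w$, this weight is $\Lambda_j$, and then $n,u\in M$. After a further conjugation by the compact form of $L_0$, the element $g$ preserves $\C v$. Now $x=v$, and $m_M=g_M(nu)g_M\inv$ is aligned and $G$-conjugate to $m$.

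Do the same for an aligned $m'$ conjugate to $m$. The operators $a,b$ in (1.1) preserve $\C v$, and their diagonal parts show that $m_M$ and $m'_M$ are conjugate in $\cS(M)$. Apply (U) for $M$.\qed

\sect{4. Affine type and bundles on $\E$}

Let $A$ be affine, and let $c$ be the canonical central element of $\g$. Realize $[G,G]$ as a central extension of the polynomial loop group of a simply connected simple group $F$. In the twisted case all loops and bundles are to be equivariant for the finite cyclic twisting group.

We use the following standard facts [GW], [PS], [Se]. Real analytic loops $f$ act projectively on $\bigcup_{\varepsilon>0}E_\varepsilon$, and $fe^{-\varepsilon d}$ is bounded for every $\varepsilon>0$. (These bounds also follow from the proof of lemma 2.4, since in affine type (2.2) holds with the square root of the factor in parentheses.) The products $f_1tf_2$, where the $f_i$ are analytic and $t\in T$ rotates the loop by some $q$ with $|q|<1$, form a semigroup. Such a product encodes an $F$-bundle on the annulus $|q|\le|z|\le1$ with analytic trivializations on the boundary, and multiplication is gluing. The trivialized bundle and the action on the one-dimensional modules determine the product up to $\exp(\C c)$.

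Every operator $e^{-\varepsilon d}ae^{-\varepsilon d}$ with $a\in\cS$ is such a product. Indeed, write $a=\dot wl\tau r$ by (a). By lemma 2.4(i), the components of $\Ad(l)\rho^\sharp$ grow at most polynomially. So the formal loop $l$ satisfies a linear differential equation with coefficients holomorphic in $|z|>1$ and a regular singularity at infinity. Hence it converges in $|z|>1$. Similarly $r$ converges in $|z|<1$. Conjugation by $e^{\mp\varepsilon d}$ makes $l$ and $r$ analytic on the circle.

\stm{Proposition 4.1}{In affine type, (E) and (U) hold for quasi-nilpotent elements.}

\pf First let $m^0\in\dot wL_0$ be aligned and quasi-nilpotent. Then $w$ has infinite order, and a power of it is the translation by a vector $\nu_0\ne0$ on which the roots of $L_0$ vanish. Conjugation by $\exp(\C\nu_0)$ multiplies $m^0$ by an arbitrary element of $\exp(\C c)$. In view of lemma 2.6, we may thus ignore both this central subgroup and the inequality in (E).

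(E). By proposition 2.5, $m$ is conjugate to an operator $e^{\eta/2}\kappa e^{\eta/2}$, so we may assume $m=f_1tf_2$. Gluing the two boundary circles gives an $F$-bundle $P$ on $\E$. Semistable vector bundles of positive slope on $\E$ have no $H^1$. Hence the Harder--Narasimhan filtration of ${\rm ad}\,P$ is split by a section $\nu$ of ${\rm ad}\,P$, acting on each graded piece by its slope, cf.\ [HS]. The splittings form a torsor under a unipotent group of automorphisms of $P$, so there is an equivariant one. It reduces $P$ to a Levi subgroup $L\subset F$, whose adjoint bundle $\fl$ is semistable of degree zero.

By [A], $\fl$ has a constant multiplier. In the corresponding trivialization over $\C^*$, the sections which are finite under the action of $q$ are the Laurent polynomials. Grade them by $\log|\lambda|/\log|q|$, where $\lambda$ is the generalized eigenvalue. The grading operator is a derivation covering $z\,d/dz$. It gives a $q$-invariant connection on the $L/Z(L)$-bundle over $\C^*$. For the $L/[L,L]$-bundle, take the trivial connection in a trivialization with monomial multiplier, and average it over the twisting group. Together they give a connection $\nabla$ on the pull-back of $P$ to $\C^*$. Its monodromy lies in a compact subgroup, and $q^*\nabla-\nabla=\nu'\,dz/z$ for a constant element $\nu'$ of the centre of ${\rm Lie}\,L$ with real eigenvalues.

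Choose a trivialization in which $\nabla_{z\,d/dz}$ becomes $h=z\,d/dz+\eta$, with $\eta$ constant and in the real Cartan subalgebra. The centralizer of $h$ is finite-dimensional and contains $\nu'$, so we may put $\nu'$ in the Cartan subalgebra too. The multiplier of $P$ now carries $h$ to $h+\nu'$ and fixes $\nu'$. The first property is a differential equation with constant diagonal coefficients, which makes the multiplier a Laurent polynomial. The resulting element $m^0\in G$ normalizes the joint centralizer of $h$ and $\nu'$, so it is aligned. The change of trivialization gives an analytic loop $f$ with $fmf\inv=m^0$. Then $a=fm$ and $b=f\inv m^0$ satisfy (1.1).

(U). Let $m,m'$ be aligned and conjugate. Replace $a,b$ by $m'am$ and $mbm'$, which lie in the semigroup of annuli. Then (1.1) says that the bundles on $\C^*$ obtained by gluing infinitely many copies of $m$ and of $m'$ are $q^\Z$-equivariantly isomorphic over a translation of $\C^*$. We remove the translation by conjugating by $T$. So the two multipliers are twisted conjugate by a holomorphic loop $f$.

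Conjugate $m$ in $G$ to the form $nu$. A power of $n$ has a diagonal monomial multiplier. It follows that a multiple $\nu$ of $\nu_0$ splits the Harder--Narasimhan filtration, and that the $q$-finite sections of its centralizer $\fl$ are the Laurent polynomials. The same holds for $m'$. After composing $f$ with an automorphism of the bundle, we may assume that it matches the two splittings. Then, up to a constant, $f$ takes values in $L$, and its adjoint action preserves the Laurent polynomial sections of $\fl$. For a character $\chi$ of $L$, the nowhere vanishing function $\chi(f(z))$ is multiplied by a monomial under $z\mapsto qz$, so it is a monomial. Hence $f$ is a polynomial loop.\qed

\sect{5. Essential elements of the Weyl group}

From now on, until the proof of theorem 1.2, $A$ is indecomposable and indefinite. Let $\fa$ be the quotient of $\h$ by the common kernel of the roots. We keep the notation $X$, $X^\circ$ for the images in $\fa$. Let $K\subset\fa^*$ be the cone of forms which are non-negative on $X$, and write $\beta\le\gamma$ if $\gamma-\beta\in K$.

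The $W$-orbit of an integral element $\delta\in K$ has an element of least height. So $-\delta$ is $W$-conjugate to a dominant weight, and $-\delta^\sharp\in X$. No non-zero element of $K$ is $W$-invariant [K, Theorem 4.3].

Fix $w\in W$, and put $\beta_j=\beta\circ w^j$ for a real root $\beta$. Either this sequence is periodic, or $\beta_j$ has a constant sign for $j\gg0$ and for $j\ll0$, because $w$ changes the sign of only finitely many roots. In the second case $\beta$ is called {\it even} if the two signs agree and {\it odd} if they differ. We use Krammer's theorem ([Kr, Corollary 5.8.7], see [P, Theorem 2.4]): {\it $w$ is essential if and only if the reflections in the odd roots generate $W$.} In particular, non-zero powers of essential elements are essential. Perron--Frobenius eigenvalues are also studied in [Kr]. We include a proof of what we need.

\stm{Proposition 5.1}{Let $w$ be essential. Then $w$ has simple eigenvalues $\lambda^{\pm1}$ on $\h$, with $\lambda>1$, and the moduli of the other eigenvalues lie strictly between them. The corresponding eigenforms $\psi_\pm$ can be chosen in $K$. The eigenvectors $\omega_\pm=-\psi_\mp^\sharp$, for which $w\omega_\pm=\lambda^{\pm1}\omega_\pm$, satisfy $a\omega_++b\omega_-\in X^\circ$ for all $a,b>0$.}

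\pf Scale the real roots to length one. Orient the odd roots so that $\beta_j\to\pm\infty$ on $X^\circ$ as $j\to\pm\infty$.

Suppose $(\beta|\gamma)=\cosh\theta$. The isotropic vectors $\gamma-e^{\pm\theta}\beta$ are exchanged by $s_\beta$, and they are limit directions of roots of $\langle s_\beta,s_\gamma\rangle$. So both lie in $K$ or both lie in $-K$. In particular two oriented odd roots cannot have product $\le-1$.

The sequence $(\gamma_j|\beta)$ takes values in a discrete set and satisfies an invertible linear recurrence. So it is either periodic or unbounded in both directions. Let $\beta$ be odd, and suppose that $(\beta_j|\beta)$ has period $N$. Then $\delta=\pm(\beta_N-\beta)$ lies in $K$ and $(\delta|w^N\delta)=(\delta|\delta)$. As $-\delta$ is conjugate to a dominant weight, this forces $w^N\delta=\delta$. That is impossible, since $w^N$ is essential. Hence, for some $N>0$ and $\theta>0$,
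$$\beta_N\ge c\,\beta\qquad\mbox{for } e^{-\theta}\le c\le e^\theta.\eqno(5.2)$$
The odd roots span $\fa^*$. So (5.2) shows that the closure $\overline X\subset\fa$ contains no line, and that the spectral radius $\lambda$ of $w$ exceeds $1$. Rational points are then dense in $K$, whence $-K^\sharp\subset\overline X$.

Let $\beta,\gamma$ be odd. If $(\gamma_j|\beta)$ is unbounded, then $\gamma_j\le\beta\le\gamma_{j'}$ for suitable $j\ll0\ll j'$. If it is periodic, then so is $\gamma_j(x)$ for $x=-(\beta_N-c\beta)^\sharp\in\overline X$. By (5.2) for $\gamma$ this sequence is zero, and varying $c$ gives $(\gamma_j|\beta)=0$. As $W$ is irreducible, the odd roots do not split into two orthogonal sets. So, for any two odd roots, $\gamma_j\le\beta$ for some $j$. Applying this to a power of $w$ and using (5.2), we get $\gamma_j\le\beta$ for all $j\ll0$.

Let $x\in\overline X$ be non-zero with $w^{-j}x\to0$. By (5.2), every odd root is non-negative at $x$. If one of them vanished at $x$, then all $\gamma_j$ with $j\ll0$ would, and $x$ would be zero. So all odd roots are positive at $x$. Now let $\psi\in K$ be non-zero with $\psi\circ w^{-j}\to0$. The same argument for $w\inv$ and $-\psi^\sharp$ gives $\psi(\beta^\vee)>0$. Since $\psi\circ s_\beta\in K$,
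$$\psi(x)\ge\psi(\beta^\vee)\,\beta(x)\qquad\mbox{for all }x\in\overline X.\eqno(5.3)$$

Let $E$ be the sum of the generalized eigenspaces of modulus $\lambda$, and $E'$ the sum of the others. We have shown that $\psi(x)>0$ whenever $x\in\overline X\cap E$ and $\psi\in K\cap E'^\perp$ are non-zero. Hence a limit point of $w^j/\|w^j\|$ cannot have square zero, so $w$ is semisimple on $E$. The projection to $E$ is then a limit point of $\lambda^{-j}w^j$, and it preserves $\overline X$. If $\dim E>1$, a boundary ray of $\overline X\cap E$ and a supporting form would give $\psi(x)=0$. So $\dim E=1$, and we get an eigenform $\psi_+\in K$. Treat $w\inv$ in the same way. The invariant form shows that its spectral radius is also $\lambda$.

By (5.3) for $w$ and $w\inv$, the form $a\psi_-+b\psi_+$ is positive on $\overline X\setminus\{0\}$. So $\delta(a\omega_++b\omega_-)=(a\psi_-+b\psi_+)(-\delta^\sharp)>0$ for every non-zero $\delta\in K$. This is the last assertion.\qed

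Suppose that a root $\beta$ vanishes on one of $\omega_\pm$. Then $\beta_j(\omega_++\omega_-)\to0$ in one direction, so $\beta$ is periodic and vanishes on both. The roots vanishing on $\omega_\pm$ are thus the periodic ones. They are the roots of a finite-dimensional Levi subgroup $L_w$.

The forms $\mu\mapsto-\mu(\omega_\pm)$ are non-negative on the weights of $L(\Lambda)$, and their sum is a proper function there. If $\dim L(\Lambda)>1$, no weight of $L(\Lambda)$ is $W$-invariant, so none has a finite $w$-orbit. Both forms are then strictly positive on the weights.

Consider an element of $\dot wL_w$. Conjugating it by $\exp s(\omega_+-\omega_-)$ multiplies it on the right by $\exp s(a\omega_++b\omega_-)$, where $a$ and $b$ are non-zero and have the same sign. Hence
$$\begin{array}{c}\mbox{\it every element of $\dot wL_w$ is $T$-conjugate to elements of $\cS$}\\ \mbox{\it with arbitrarily small norms on all $H(\Lambda_i)$.}\end{array}\eqno(5.4)$$

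\sect{6. From quasi-nilpotent classes to galleries}

Fix a quasi-nilpotent class $\cC\subset\cS$. We work with sequences of representatives of $\cC$, indexed by $k\to\infty$. The index is usually suppressed, and we pass to subsequences freely. A sequence $\eta\in\h$ is {\it deep} if all $\alpha_i(\eta)\to+\infty$ and all its limit directions in $\fa$ lie in $X^\circ$.

{\sc Definition.} A {\it model} of $\cC$ consists of deep sequences $\eta_1,\dots,\eta_n$, $n\ge2$, and moderate sequences of tensor forms $a_1,\dots,a_n$ converging entrywise to nondegenerate forms, such that for large $k$
$$e^{\eta_1/2}\,a_1\,e^{\eta_2}\,a_2\cdots e^{\eta_n}\,a_n\,e^{\eta_1/2}\in\cC.\eqno(6.1)$$
Its {\it length} is $\sum\ell(w_p)$, where $w_p$ is the position of $\lim a_p$.

The triangular factors of $a_p$ in (2.3), and their inverses, are moderate by lemma 2.4. So $a_p$ and $a_p^*$ are injective on $E_s$ for large $s$, and the operators $e^{\eta_p/2}a_pe^{\eta_{p+1}/2}$ lie in $\cS$ for large $k$. The class of (6.1) is therefore unchanged by cyclic rotation.

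To construct a model we need a regularity lemma. A vector $\xi$ is {\it smooth} if $\|p_j\xi\|$ decreases faster than any power of $j$.

\stm{Lemma 6.2}{If $\kappa$ is a unitary tensor operator and $x=\kappa v_\rho$ is smooth, then the quadratic forms $\kappa(1+d)\kappa^*$ and $1+d$ are comparable on each $H(\Lambda)$.}

\pf Let $\Omega=\sum u_a\otimes u^a$ be the split Casimir operator on $L(\Lambda)\otimes L(\rho)$. It is scalar on each irreducible summand, so its closure commutes with $\kappa\otimes\kappa$. Its compression to $H(\Lambda)\otimes v_\rho$ is $\rho^\sharp$. Compressing to $H(\Lambda)\otimes x$, we find that on smooth vectors
$$\kappa\rho^\sharp\kappa^*=\textstyle\sum_a\langle u^ax,x\rangle\,u_a=\sum_\beta Y_\beta,\qquad Y_\beta\in\g_\beta.$$
By (2.2), $\|Y_\beta\|$ decreases faster than any power of $\hgt\beta$. By (2.2) again, $Y=\sum Y_\beta$ preserves the smooth vectors and $\|Y\xi\|\le C\|(1+d)\xi\|$. Since ${\rm const}-\rho^\sharp$ is comparable to $1+d$, monotonicity of the square root gives $\kappa(1+d)\kappa^*\le C(1+d)$. Moreover $(\rho^\sharp)^j\kappa^*v_\rho=\kappa^*Y^jv_\rho$ for all $j$, so $\kappa^*v_\rho$ is smooth. The same argument for $\kappa^*$ gives the opposite inequality.\qed

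The {\it Aluthge transform} of an operator with polar decomposition $m=u|m|$ is $\tilde m=|m|^{1/2}u|m|^{1/2}$. It preserves the conjugacy classes in $\cS$. We use two theorems about operators on a Hilbert space.

{\it Yamazaki} [Y]: the norms of the iterated Aluthge transforms of a bounded operator converge to its spectral radius.

{\it Furuta's inequality for the chaotic order} [FFK]: if $A_1,A_2$ are positive and invertible, and $\log A_1\ge\log A_2$, then for $p,r>0$
$$(A_2^{r/2}A_1^pA_2^{r/2})^{r/(p+r)}\ge A_2^r,\qquad A_1^r\ge(A_1^{r/2}A_2^pA_1^{r/2})^{r/(p+r)}.$$
This extends to $A_i=e^{-h_i}$, where $0\le h_1\le h_2$ are unbounded and are compared as forms. Indeed, replace $h_i$ by $nh_i/(n+h_i)$ and take strong limits.

\stm{Proposition 6.3}{The class $\cC$ has a model.}

\pf Start with a representative $m=e^{\eta/2}\kappa e^{\eta/2}$. The eigenvectors of $m^*m$ and $mm^*$ lie in $e^{\eta/2}H$, so they are smooth. Thus lemma 6.2 applies to $\kappa_1$ and $\kappa_2^*$ in the Cartan decomposition of $m$. Put $h=-\log|m|$ and $h'=-\log|m^*|=uhu^*$. On each of the finitely many spaces $H(-\delta_\Theta)$, both are comparable to $1+d$. So
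$$0\le uhu^*\le Ch.\eqno(6.4)$$

This inequality passes to $\tilde m$ with the same $C$. Indeed, with $a=e^{-h}$ and $a'=e^{-h'}$ we have $\tilde m\tilde m^*=a^{1/2}a'a^{1/2}$ and $u\tilde m^*\tilde mu^*=a'^{1/2}aa'^{1/2}$. Apply Furuta's inequalities to $A_1=a'$ and $A_2=a^C$, with $(p,r)=(1,1/C)$ and $(1/C,1)$ respectively. This gives
$$(\tilde m\tilde m^*)^{1/(1+C)}\ge a\ge(\tilde m^*\tilde m)^{C/(1+C)},$$
and we take logarithms. (For $C=1$ this is the usual argument for log-hyponormal operators.)

Write the $k$-th Aluthge transform, after a unitary conjugation, as $ue^\eta$ with $\eta$ dominant. Its norm on $H(-\delta_I)$ tends to zero, so $R=\sum\alpha_i(\eta)\to\infty$. We may assume that $\eta/R$ converges in $\fa$. Let $Z\ne I$ be the set of simple roots vanishing at the limit.

Suppose that $Z$ has a component $\Theta$ not of finite type, and take $j\notin Z$ adjacent to it. By (6.4), the unit vector $\xi=u^*v_{-\delta_\Theta}$ satisfies $\langle h\xi,\xi\rangle\le C\delta_\Theta(\eta)=o(R)$. So, up to $o(1)$, it lies in the weight spaces $-\delta_\Theta-\beta$ with $\beta$ supported in $Z$. The vector $u^*v_{\Lambda_j}$ is a tensor factor of $\xi$, and the only weight $\Lambda_j-\beta$ of $L(\Lambda_j)$ with $\beta$ supported in $Z$ is $\Lambda_j$. Hence $|\langle uv_{\Lambda_j},v_{\Lambda_j}\rangle|\to1$. Also $\alpha_j(\eta)\to\infty$. So a multiple of $ue^\eta$ converges in norm on $H(\Lambda_j)$ to a projection of rank one. This contradicts quasi-nilpotence. Therefore the limit of $\eta/R$ lies in $X^\circ$.

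Now $h/R$ is comparable to $1+d$ on $H(-\delta_I)$, uniformly in $k$. By (6.4), the vectors $u^*v_{-\delta_I}$ stay in a compact set. So a subsequence of $u$ converges entrywise to a nondegenerate form. Finally choose a small generic $\varepsilon\in\h$, and write $\eta/2\pm R\varepsilon$ as $y_1\eta_1$ and $y_2\eta_2$, with $y_i\in W$ and $\eta_i$ deep. Then $a_1=\dot y_1\inv\dot y_2$ and $a_2=\dot y_2\inv u\dot y_1$ give a model.\qed

The next lemma reduces the problem to finitely many parameters. It is an analogue of the Birkhoff--Guenther normal form of a $q$-difference equation [RSZ].

\stm{Lemma 6.5}{In any model one can replace each $a_p$ by $u_p\dot w_p\tau_p$, where $u_p\in U_{w_p}$ tends to $1$ and $\tau_p\in T$ converges, without changing the $\eta_p$.}

\pf Put $t_p=e^{\eta_p}$, with $p\in\Z/n$. Let $\mathcal B\subset\U^-$ be given by $\|\xi_\beta\|\le C^{\hgt\beta}$ in the coordinates of lemma 2.4. It is compact and convex in these coordinates. For $l\in\mathcal B$ and large $k$, the product $a_p\cdot t_{p+1}lt_{p+1}\inv$ converges absolutely. It tends to $\lim a_p$ uniformly in $l$. So (2.3) gives
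$$a_p\cdot t_{p+1}lt_{p+1}\inv=l'\,u\,\dot w_p\,\tau\,r.$$
Once $k$ is large in terms of $C$, the image of $v_\rho$ under the left side has components bounded by $C_0^{1+j}$, where $C_0$ does not depend on $C$. By lemma 2.4, the Gauss factor $\dot w_p\inv l'u\dot w_p$ is moderate with a constant independent of $C$. Since $u\to1$, the same is true of $l'$. So, if $C$ was chosen large, $l\mapsto l'$ is a continuous map of $\mathcal B$ to itself.

By the Schauder--Tychonoff theorem, the composite of these $n$ maps has a fixed point. Thus there are $l_p\in\mathcal B$ with
$$l_p\inv a_p\cdot t_{p+1}l_{p+1}t_{p+1}\inv=u_p\dot w_p\tau_pr_p,$$
where $u_p\to1$ and $r_p$ is moderate and convergent. These forms are obtained by inserting $l_pl_p\inv$ after $t_p$, for one $p$ at a time. Such an insertion does not change the operator (6.1), provided that we have first rotated it to begin at another index. So we again have a model of $\cC$.

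Now let $b$ lie in the adjoint of a new ball $\mathcal B$. Factor $t_p\inv bt_p\,u_p=u'b''$ with $u'\in U_{w_p}$ and $b''\in\U^+\cap\dot w_p\U^+\dot w_p\inv$. This gives
$$t_p\inv bt_p\cdot u_p\dot w_p\tau_pr_p=u'\dot w_p\tau_p\,b',\qquad b'\in\U^+.$$
As before, $u'\to1$, and $b\mapsto b'$ preserves the ball if its radius is large. A fixed point of the composite gives elements $b_p$, and inserting $b_p\inv b_p$ before each $t_p$ removes the $r_p$.\qed

From now on we consider products (6.1) with $a_p=u_p\dot w_p\tau_p$. They are elements of $G$. Put $w=w_1\cdots w_n$, and define a {\it polygon} $(e_p)_{p\in\Z}$ by
$$e_p=w_1\cdots w_{p-1}\eta_p\quad(1\le p\le n),\qquad e_{p+n}=we_p.$$
Under $w_1\cdots w_{p-1}$, the coordinates of $\log u_p$ correspond to the roots $\beta$ which are positive on the $p$-th chamber and negative on the next one. We call these the {\it crossing} roots.

A {\it gauge} is a sequence of elements $r_p\in\h$, depending on $k$, with $r_{p+n}=wr_p$. It acts by moving torus factors across the $a_p$. It replaces $e_p$ by $e_p+r_p-r_{p-1}$, and multiplies the $\beta$-coordinate of $\log u_p$ by $e^{-\beta(r_p)}$. Two polygons differ by a gauge exactly when their sums over a period agree modulo $(w-1)\h$.

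A gauge conjugates (6.1) by an element of $T$. Along a path of gauges the class in $\cS$ is constant as long as the product has the form $e^{-\varepsilon d}\cdot({\rm bounded})\cdot e^{-\varepsilon d}$. Indeed, for such $m$ and $t\in T$ near $1$, the elements $tm$ and $mt\inv$ satisfy (1.1).

Let $\ell_0$ be the least length of a model of $\cC$. Call a product {\it admissible} if each $\eta_p$ is either deep or zero, and not all are zero. We always rotate it to begin at a deep index.

\stm{Lemma 6.6}{Suppose that an admissible product has length $\ell_0$, represents $\cC$, and has all $u_p\to1$. Then every admissible product obtained from it by a gauge represents $\cC$ and has all $u_p\to1$.}

\pf Assume first that all $\eta_p$ are deep in both products. Then they are deep, uniformly, along the segment of gauges joining the two. If the conclusion about the $u_p$ fails, stop at the first point of the segment where $\max\|\log u_p\|$ equals a fixed small $\varepsilon$. Up to that point the class is $\cC$. Along a subsequence we get a model in which some $u_p$ has a limit different from $1$. Its length is less than $\ell_0$, a contradiction. So the $u_p$ tend to $1$ along the whole segment, and the class does not change.

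In general, fix an index $p$. There is a gauge with $r_p=0$ which turns all the zero $\eta$'s into $S\rho^\sharp$ and changes one deep $\eta$ by $O(S)$. If $S\to\infty$ slowly enough, all the $\eta$'s become deep. If moreover all the $u$'s tended to $1$, then for $S$ slow enough this remains true and the class is unchanged. Apply such gauges to both products. The first case shows that $u_p\to1$ in the second product. As $p$ is arbitrary, the lemma follows.\qed

\stm{Lemma 6.7}{Let $(e_p)$ be the polygon of a model of length $\ell_0$. For all but finitely many $\sigma\in(0,1)$, the sequence $e_p'=(1-\sigma)e_p+\sigma e_{p+1}$ is, up to $W$, the polygon of a model of length $\ell_0$.}

\pf We may assume that $\beta(e_p)/\beta(e_{p+1})$ has a limit in $[-\infty,0]$ for each of the finitely many roots crossing at $p=1,\dots,n$. Apart from finitely many $\sigma$, we then have $|\beta(e'_p)|\to\infty$ for these roots. The other real roots have the same sign at $e_p$ and $e_{p+1}$. So $e_p'=w_1\cdots w_{p-1}y_p\eta_p'$, where $\eta_p'$ is deep and $w_p=y_pz_p$ with $\ell(w_p)=\ell(y_p)+\ell(z_p)$.

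Using $U_{w_p}=U_{y_p}\cdot\dot y_pU_{z_p}\dot y_p\inv$, split $a_p$ into two factors and put $\eta=0$ between them. The polygon becomes $(e_1,0,e_2,0,\dots)$. It differs from $(0,e_1',0,e_2',\dots)$ by a gauge, since the sums differ by $\sigma(w-1)e_1$. Apply lemma 6.6, and merge the factors on the two sides of each zero. The result is a model with positions $z_py_{p+1}$. Its length is at most $\ell_0$, and hence equal to $\ell_0$. Finally apply lemma 6.5.\qed

\stm{Theorem 6.8}{In indefinite type, (E) holds for quasi-nilpotent elements.}

\pf Take a model of length $\ell_0$. Let $(\bar e_p)$ be the limit in $\fa$ of its polygon, divided by $\max_{1\le p\le n}\|e_p\|$. Each $\bar e_p$ is zero or lies in $X^\circ$, and not all are zero. Apply lemma 6.7 $N$ times with $\sigma$ close to $1/2$. We get a model of length $\ell_0$ whose limit polygon is as close as we like to
$$\bar e_p^{(N)}=2^{-N}\textstyle\sum_j\binom Nj\bar e_{p+j}.$$

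{\it Step 1: $w$ is essential.} The crossing roots form finitely many $w$-orbits, and averaging creates no new crossing walls. Let $\beta$ be even, say positive on the $p$-th chamber for large $|p|$. Then $\beta(\bar e_p)\ge0$ for large $|p|$, and $\beta(\bar e_p)\to\infty$ along a residue class modulo $n$. So for large $N$ all $\beta(\bar e^{(N)}_p)$ are positive, with a uniform lower bound. We may therefore assume that every crossing root is odd or periodic.

Every simple reflection $s_j$ occurs in some $w_p$, since otherwise $v_{\Lambda_j}$ would be an eigenvector of (6.1). So the reflections in the crossing roots generate $W$. The span of the odd roots is stable under the odd reflections. It is also stable under the periodic ones, which commute with a power of $w$. Hence it is either $\fa^*$ or zero.

If it is zero, the periodic roots span $\fa^*$ and $w$ has finite order. Then all the $\bar e_p^{(N)}$ converge, as $N\to\infty$, to a single point of $X^\circ$. For large $N$ all crossing roots vanish at that point, which is impossible. So the odd roots span $\fa^*$. An odd root vanishes at any $w$-fixed point of $X$, because only finitely many positive roots are negative there. Hence $w$ fixes no non-zero point of $X$, and $w$ is essential.

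{\it Step 2: convergence to the axis.} Put $\zeta=\lambda^{1/n}$. The shift $p\mapsto p+1$ acts on the finite-dimensional space of polygons, and its eigenvalues $z$ are the $n$-th roots of the eigenvalues of $w$. The polygon $w^{-j}\bar e^{(2nj)}$ is obtained from $\bar e$ by applying the function $((z+2+z\inv)/4)^{nj}$ of the shift. By proposition 5.1, this function has maximal modulus only at the simple eigenvalues $z=\zeta^{\pm1}$. The components of $\bar e$ there are positive, since $\psi_\pm>0$ on $X^\circ$. So, after rescaling $\omega_\pm$, the directions of these polygons converge to that of
$$f_p=\zeta^p\omega_++\zeta^{-p}\omega_-\in X^\circ.$$
The walls are locally finite in $X^\circ$. We may therefore assume that $f_p$ lies in the closure of the chamber of $e_p$ for every $p$.

{\it Step 3: the non-periodic coordinates vanish.} Put $r_p=(f_{p+1}-f_p)/(\zeta+\zeta\inv-2)$, so that $r_p-r_{p-1}=f_p$. For any sequence $s=s_k\ge0$, the gauge $(sr_p)$ produces the polygon $(e_p+sf_p)$, which is again deep. By lemma 6.6, the new $u_p$ tend to $1$.

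A root $\beta$ crossing at $p$ satisfies $\beta(f_p)\ge0\ge\beta(f_{p+1})$. So $\beta(r_p)<0$ unless $\beta(\omega_\pm)=0$. The gauge multiplies the $\beta$-coordinate of $\log u_p$ by $e^{-s\beta(r_p)}$, and $s_k$ may grow arbitrarily fast. Hence, for large $k$, this coordinate is zero unless $\beta$ is a root of $L_w$. Then (6.1) lies in $\dot wL_w$, and is aligned. The inequality on norms follows from (5.4) and lemma 2.6.\qed

\sect{7. Uniqueness of the normal form}

\stm{Proposition 7.1}{In indefinite type, (U) holds for quasi-nilpotent elements.}

\pf Let $m\in\dot wL_0$ be aligned and quasi-nilpotent. If $w$ fixed a weight $y\Lambda_j$, then $m$ would preserve a block and have a non-zero eigenvalue. So $w$ is essential and $L_0\subset L_w$. Write $m=\dot we^\eta g_0$, where $\eta$ is central in $L_0$ and $g_0$ is the product of a unitary element of $T$ and an element of $[L_0,L_0]$. Then $\eta\in X^\circ$, because $m$ is compact and $X^\circ$ is convex.

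Let $B$ be the block of a weight $\mu$. The operators $g_0^{\pm1}$ are bounded on the blocks $m^jB$ uniformly in $j$. So, by proposition 5.1, all singular values of $m^{\pm j}|_B$ are
$$\exp\bigl(\mp\lambda^j\varphi_\pm(\mu)+o(\lambda^j)\bigr),\qquad j\to+\infty,$$
where $\varphi_\pm(\mu)$ is a fixed positive multiple of $-\mu(\omega_\mp)$. We have $\varphi_\pm\circ w=\lambda^{\pm1}\varphi_\pm$.

Let $m'$ be another such element, with $am=m'a$ and $a\in\cS$. Suppose that $a$ has a non-zero entry from the weight $\mu$ to the weight $\nu$. Since $am^j=m'^ja$ on blocks for all $j\in\Z$, and $a$ is bounded, we get $\lambda=\lambda'$ and
$$\varphi'_+(\nu)\ge\varphi_+(\mu),\qquad\varphi'_-(\nu)\le\varphi_-(\mu).\eqno(7.2)$$

Fix $y\in W$. On the support of $a\dot yv_\rho$ the form $\varphi'_-$ is bounded, so $\varphi_+'$ is proper. Choose a vertex $z\rho$ at which $\varphi'_+$ is least, and write $\dot z\inv a\dot y=l\tau r$. By lemma 2.4, $l$ and $l\inv$ do not decrease $\varphi'_+\circ z$. If $\xi$ has weight $\mu$, then $\tau r\xi$ has a non-zero component of weight $\mu$. Hence $a\dot y\xi$ has a component with $\varphi'_+\le\varphi'_+(z\mu)$. By (7.2),
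$$0\le\varphi_+(y\mu)\le\varphi_+'(z\mu)$$
for all weights $\mu$ of all the modules $L(\Lambda)$. A linear form lying between $0$ and $\varphi'_+$ on these weights is $O(\lambda^{-j})$ along the orbits of $w'^{-j}$. So it is a multiple of $\varphi_+'$. Thus $\varphi_+'\circ z=c_y\,\varphi_+\circ y$, and the least value of $\varphi'_+$ on the support of $a\dot yv_\Lambda$ is $c_y\varphi_+(y\Lambda)$. Adjacent chambers share a weight $y\Lambda_i$, so $c_y=c$ is independent of $y$.

Now take $y=1$, and consider the flag $(a^*\dot zv_\Lambda)$. By (7.2), $\varphi_+$ is bounded on the support of $a^*\dot zv_\rho$. So, for $\varepsilon>0$, the form $\varphi_+-\varepsilon\varphi_-$ attains its maximum on this support at a vertex $\mu$. As $\mu$ is extremal, the preceding paragraph gives $c\varphi_+(\mu)\le\varphi'_+(z\rho)=c\varphi_+(\rho)$. Letting $\varepsilon\to0$, we find that $\varphi_+\le\varphi_+(\rho)$ on the whole support, which is that of $r^*v_\rho$. By lemma 2.4, $r$ does not decrease $\varphi_+$.

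So $a=\dot zl\tau r$, where neither $l$ nor $r$ decreases $\varphi_+$. Let $l_0$ and $r_0$ be their parts of $\varphi_+$-degree zero. They involve only roots vanishing on $\omega_-$, so they lie in $L_w$. The element $g=\dot zl_0\tau r_0\in G$ consists of those entries of $a$ for which $\varphi'_+(\nu)=c\varphi_+(\mu)$. The operators $m$ and $m'$ multiply $\varphi_+$ and $\varphi_+'$ by the same number $\lambda$. Hence $am=m'a$ implies $gm=m'g$.\qed

\smallskip\noindent{\sc Proof of theorem 1.2.} By lemma 2.6 it suffices to prove (E) and (U). In finite type $\cS=G$ and every element is aligned, so there is nothing to prove.

Suppose that $A=A_1\oplus A_2$. The simple roots are independent, so any element of $T$ is the product of one centralizing the root spaces of $A_2$ and one centralizing those of $A_1$. By (2.3), every element of $\cS$ is then a product $m_1m_2$ of commuting elements of the semigroups of the two Levi subgroups, unique up to the centre. It acts as $m_1\otimes m_2$ on each $H(\Lambda)$. The relations (1.1) split accordingly. Conversely, an intertwiner for one factor can be made to commute with the other factor by multiplying it by a central element of its own Levi subgroup. So (E) and (U) follow from the same statements for $A_1$ and $A_2$.

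For $A$ indecomposable and not of finite type, apply proposition 3.3 if the element is not quasi-nilpotent. Otherwise apply proposition 4.1 in affine type, and theorem 6.8 and proposition 7.1 in indefinite type.\qed

\smallskip\noindent{\sc Proof of corollary 1.3.} (i) If $m$ is semistable, so is the element $m_M$ of proposition 3.2, because a high power of $m_M$ has the same norm on $L_M(\Lambda)$ as on $L(\Lambda)$. So the induction ends in a finite-dimensional Levi subgroup. There we take the Jordan decomposition $su$ and conjugate $s$ into $T$. Its eigenvalues on $L(\rho)$ tend to zero, so $\log|s|\in X^\circ$. Conversely, given $su$, we can conjugate $u$ arbitrarily close to $1$ in the centralizer of $s$. Then $su$ is an aligned semistable element of $\cS$.

(ii) We saw in the proof of proposition 7.1 that an aligned quasi-nilpotent element has essential $w$. Conversely, by (5.4), an aligned element with essential $w$ is $G$-conjugate to aligned elements of $\cS$ of arbitrarily small norm. They are conjugate to each other by lemma 2.6, so they are quasi-nilpotent.\qed

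\sect{References}
{\footnotesize\parindent=0pt

[A] Atiyah M.F., {\it Vector bundles over an elliptic curve.} Proc. London Math. Soc. {\bf 7} (1957), 414--452.

[BG] Baranovsky V., Ginzburg V., {\it Conjugacy classes in loop groups and $G$-bundles on elliptic curves.} alg-geom/9607008.

[BK] Braverman A., Kazhdan D., {\it Cartan decomposition for complex loop groups.} arXiv:1402.1369.

[Br] Br\"uchert G., {\it Trace class elements and cross-sections in Kac--Moody groups.} Canad. J. Math. {\bf 50} (1998).

[EFK] Etingof P., Frenkel I., Kirillov A., Jr., {\it Spherical functions on affine Lie groups.} Duke Math. J. {\bf 80} (1995), 59--90.

[FFK] Fujii M., Furuta T., Kamei E., {\it Furuta's inequality and its application to Ando's theorem.} Linear Algebra Appl. {\bf 179} (1993), 161--169.

[GW] Goodman R., Wallach N., {\it Structure and unitary cocycle representations of loop groups and the group of diffeomorphisms of the circle.} J. Reine Angew. Math. {\bf 347} (1984), 69--133.

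[HN] He X., Nie S., {\it Minimal length elements of extended affine Weyl groups.} Compos. Math. {\bf 150} (2014).

[HS] Helmke S., Slodowy P., {\it On unstable principal bundles over elliptic curves.} Publ. RIMS {\bf 37} (2001), 349--395.

[HSc] He X., Schremmer F., {\it Cocenter of Hecke algebras of Kac--Moody groups.} arXiv:2609.12385.

[K] Kac V., {\it Infinite dimensional Lie algebras.} 3rd ed., Cambridge University Press, 1990.

[KP1] Kac V., Peterson D., {\it Regular functions on certain infinite-dimensional groups.} In: Arithmetic and Geometry II, Progr. Math. {\bf 36} (1983), 141--166.

[KP2] Kac V., Peterson D., {\it Unitary structure in representations of infinite-dimensional Lie algebras and a convexity theorem.} Invent. Math. {\bf 76} (1984), 1--14.

[Kr] Krammer D., {\it The conjugacy problem for Coxeter groups.} Groups Geom. Dyn. {\bf 3} (2009), 71--171.

[L] Looijenga E., {\it Invariant theory for generalized root systems.} Invent. Math. {\bf 61} (1980), 1--32.

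[M1] Mokler C., {\it On the Steinberg map and Steinberg cross-section for a symmetrizable indefinite Kac--Moody group.} Canad. J. Math. {\bf 53} (2001).

[M2] Mokler C., {\it The $\mathbb F$-valued points of the algebra of strongly regular functions of a Kac--Moody group.} Transform. Groups {\bf 7} (2002).

[Ma] Marquis T., {\it Cyclically reduced elements in Coxeter groups.} Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 54} (2021).

[P] Paris L., {\it Irreducible Coxeter groups.} arXiv:math/0412214.

[PS] Pressley A., Segal G., {\it Loop groups.} Oxford University Press, 1986.

[RSZ] Ramis J.-P., Sauloy J., Zhang C., {\it Local analytic classification of $q$-difference equations.} Ast\'erisque {\bf 355} (2013).

[S] Slodowy P., {\it An adjoint quotient for certain groups attached to Kac--Moody algebras.} In: Infinite Dimensional Groups with Applications, MSRI Publ. {\bf 4}, Springer, 1985.

[Se] Segal G., {\it The definition of conformal field theory.} In: Topology, Geometry and Quantum Field Theory, LMS Lecture Notes {\bf 308}, 2004.

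[Y] Yamazaki T., {\it An expression of spectral radius via Aluthge transformation.} Proc. Amer. Math. Soc. {\bf 130} (2002), 1131--1137.

}
\end{document}
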